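\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corl}[equation]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ques}[equation]{Question}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cDP}{\chi^\ast_{DP}}
\newcommand{\tDP}{\vartheta_{DP}}
\newcommand{\sav}{\operatorname{sav}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{profit}}
\newcommand{\Z}{\mathbb{Z}}

\title{Fractional DP-chromatic Numbers: Irrationality and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

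\begin{document}

\begin{abstract}
Bernshteyn, Kostochka, and Zhu introduced the fractional DP-chromatic number $\cDP(G)$ and asked whether it can be irrational. We prove that for every polynomial-time computable $\alpha\in[0,1)$ and every sufficiently large integer $n$, some finite graph $G$ has $\cDP(G)=n+\alpha$. Thus $\cDP$ takes algebraic values of every degree, as well as transcendental values such as $n+\pi$. We also show that no algorithm can compare $\cDP(G)$ with a given rational number or decide whether it is rational. Finally, we answer a question of Dominik, Kaul, and Mudrock by constructing a graph that is $(k,b)$-DP-colorable but is not $(tk,tb)$-DP-colorable for any large $t$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. \emph{DP-coloring}, or \emph{correspondence coloring}, is the extension of list coloring, due to Dvo\v r\'ak and Postle~\cite{DP}, in which each edge has its own rule saying which colors conflict.

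\begin{defn}
A \emph{$k$-fold cover} of a graph $G$ assigns to the vertices $u\in V(G)$ pairwise disjoint \emph{lists} $L(u)$ of $k$ \emph{colors} each, and to every edge $uv\in E(G)$ a matching between $L(u)$ and $L(v)$. Matched colors are said to \emph{conflict}. A set of colors is \emph{quasi-independent} if no two of its elements conflict.
\end{defn}

\begin{defn}[\cite{BKZ}]
A graph $G$ is \emph{$(k,b)$-DP-colorable} if every $k$-fold cover of $G$ has a quasi-independent set with $b$ colors in each list. Let $\tDP(G,k)$ be the largest ratio $b/k$ for which this holds. The \emph{fractional DP-chromatic number} of $G$ is
\[
\cDP(G):=\inf\{\tDP(G,k)^{-1}\,:\,k\geq 1\}.
\]
\end{defn}

The ordinary fractional chromatic number $\chi^\ast(G)$ is the optimum of a linear program, so it is rational and can be computed exactly. Alon, Tuza, and Voigt~\cite{ATV} proved that passing to list coloring does not change it. Bernshteyn, Kostochka, and Zhu~\cite{BKZ} discovered that passing to DP-coloring does: $\cDP$ is unbounded on bipartite graphs, and the infimum defining it is not attained for even cycles. This led them to the following problem.

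\begin{ques}[\cite{BKZ}]\label{q:irr}
Can $\cDP(G)$ be irrational?
\end{ques}

Later work has produced good estimates for $\cDP$. For instance, Dhawan, Nguyen, and Rathi~\cite{DNR} showed that $\cDP(G)\leq(4+o(1))d/\ln d$ when $G$ is triangle-free and $d$-degenerate. Exact values are scarce. They are known for odd cycles~\cite{DKM} and for unicyclic and chordal graphs~\cite{DM}, and in all these cases they equal $\chi^\ast(G)$.

A real number $\alpha$ is \emph{polynomial-time computable} if some algorithm, given $\ell$, finds a rational number within $2^{-\ell}$ of $\alpha$ in time polynomial in $\ell$. Examples include all real algebraic numbers, $e$, and $\pi$; see~\cite{Ko}. Our main result says that, up to adding an integer, every such number is a fractional DP-chromatic number.

\begin{theo}\label{theo:main}
Let $\alpha\in[0,1)$ be polynomial-time computable. For every sufficiently large integer $n$, there is a graph $G$ with $\cDP(G)=n+\alpha$.
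\end{theo}

This answers Question~\ref{q:irr}:

\begin{corl}
For all large $n$, each of $n+\sqrt2$, $n+e$, and $n+\pi$ is the fractional DP-chromatic number of a graph. Every real number field has the form $\mathbb{Q}(\cDP(G))$ for some graph $G$.
\end{corl}

The construction is effective, and it follows that there is no general method for finding $\cDP(G)$ exactly.

\begin{theo}\label{theo:undec}
Given a graph $G$ and a rational number $r$, it is undecidable whether $\cDP(G)=r$. The same is true of the statements $\cDP(G)\leq r$ and $\cDP(G)\geq r$. It is also undecidable whether $\cDP(G)$ is rational.
\end{theo}

Erd\H{o}s, Rubin, and Taylor~\cite{ERT} asked whether $(k,b)$-choosability implies $(tk,tb)$-choosability. Dvo\v r\'ak, Hu, and Sereni~\cite{DHS} found a counterexample, although by~\cite{ATV} the implication does hold for infinitely many $t$. Dominik, Kaul, and Mudrock~\cite{DKM} posed the same question for DP-coloring, and it is listed as open in~\cite[Question~3]{DM}. Here the implication can fail for all large $t$ at once.

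\begin{theo}\label{theo:mult}
There is a graph $G$ with $\cDP(G)<\liminf_{k\to\infty}\tDP(G,k)^{-1}$. In particular, for some $k$ and $b$, the graph $G$ is $(k,b)$-DP-colorable but is not $(tk,tb)$-DP-colorable for any sufficiently large $t$.
\end{theo}

The idea behind these results is to view a cover as a tuple of permutations chosen by an adversary. We design $G$ so that the adversary does best by making the permutations describe a computation of $\alpha$. Any error in the computation lets us select colors that block the same color at a common neighbor. The resulting savings are added up exactly by a network of large cliques.

Several ingredients have earlier sources. Testing permutations by local rules resembles the subgroup tests of Bowen, Chapman, Lubotzky, and Vidick~\cite{BCLV}, though we use none of their results. Hochman and Meyerovitch~\cite{HM} realized computable quantities through frequencies in tilings, and our computation tableaux are those of Cook~\cite{Cook}. Saving a color at a neighbor is the basis of weak degeneracy~\cite{BL,DM}, and joins with large cliques were studied for DP-coloring in~\cite{BKZ17}. The ``brake'' in \S\ref{subsec:gadgets} adapts the even-cycle argument of~\cite{BKZ}.

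Our graphs contain large cliques, and the values we obtain can be approximated efficiently. So the following remains open.

\begin{ques}
Is $\cDP(G)$ always a computable real number? Can it be irrational for bipartite $G$?
\end{ques}

We prove Theorem~\ref{theo:main} in Section~\ref{sec:main}. Theorems~\ref{theo:undec} and~\ref{theo:mult} are derived from the same construction in Sections~\ref{sec:undec} and~\ref{sec:mult}.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

\subsection{Notation and parameters}

Since $\cDP(K_n)=n$, we assume that $0<\alpha<1$. Fix a polynomial-time algorithm for $\alpha$, and let $n$ be large. A quantity is \emph{small} if it is at most $(\log n)^c$, where $c$ depends only on this algorithm. When we say that $k$ is large, the threshold may depend on $n$.

Extra conflicts only make coloring harder, so we consider only covers in which all matchings are perfect. For a set $S$ of colors, write $S(z):=S\cap L(z)$ and $S(T):=\bigcup_{z\in T}S(z)$.

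Put $\rho:=1-\alpha$, $m:=\lceil1/\rho\rceil-1$, and $\sigma:=1-m\rho\in(0,\rho]$. Choose positive integers $j$ and $\mu$ such that
\begin{equation}\label{eq:kappa}
\sigma\leq\kappa:=(\mu+1)\rho-j\leq\rho.
\end{equation}
If $\rho$ is rational, take $j/\mu=\rho$. Otherwise $\sigma<\rho$ and the multiples of $\rho$ are dense modulo $1$, so we can, and do, make both inequalities strict. Set
\[
\eta:=\frac1{n+\alpha},\qquad D:=3\lfloor n^{1/10}\rfloor,\qquad F:=D^2,\qquad P:=D^3.
\]
Pick an integer $J$ with $1\leq P\kappa-F\sigma-J\leq3$, so that $0<J<P$, and define
\begin{equation}\label{eq:lambda}
\lambda:=\frac{\eta\,(P\kappa-F\sigma-J)}{D}\leq\frac{3\eta}{D}.
\end{equation}
Finally, given $k$ and $b$, let
\begin{equation}\label{eq:Rsq}
R:=(n+1)b-k,\qquad s:=b-mR,\qquad q:=(\mu+1)R-jb.
\end{equation}
At $b=\eta k$ these expressions equal $\rho\eta k$, $\sigma\eta k$, and $\kappa\eta k$, respectively.

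\subsection{A local problem of value $\lambda$}

A \emph{local problem} consists of a finite alphabet $\mathcal A$, some of whose letters are \emph{charged}, a finite set of \emph{generators}, and a list of \emph{rules}. A \emph{structure} on $X=[k]$ gives each point a label from $\mathcal A$ and assigns a permutation of $X$ to each generator. Words in the generators and their inverses then act on $X$. A rule consists of words $w_1,\dots,w_r$ with $r\geq1$, a set $\mathcal F\subseteq\mathcal A^r$, and possibly one further word $w$. It is \emph{violated} at $x$ if the labels of $w_1x,\dots,w_rx$ form a tuple in $\mathcal F$ and, when $w$ is present, $wx\neq x$. Let $\viol$ be the total number of violations and $\ch$ the number of points with charged labels.

\begin{lemma}\label{lemma:local}
There are an absolute constant $\Lambda$ and a local problem with a small alphabet, at most $\Lambda$ generators, and at most $\Lambda$ rules, each having at most $\Lambda$ words of length at most $\Lambda$, such that:
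\begin{enumerate}[label=\normalfont(\alph*)]
\item every structure on $k\geq1$ points satisfies $\ch+\Lambda\viol\geq\lambda k+1$;
\item for all large $k$, some structure on $k$ points has $\ch\leq\lambda k+1$ and $\viol\leq\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intended structure is a binary tree in which every node certifies that about the right proportion of the leaves below it are charged.

Let $C:=\lceil\log n\rceil^c$, with $c$ to be chosen, and put $\lambda_0:=C\lambda<1$. A \emph{record} is a pair of integers $\nu\geq1$, $\xi\geq0$, written in binary and followed by the symbol $\#$. Its \emph{error} is $\xi-\lambda_0\nu$. Consider a Turing machine with a work track and three input tracks numbered $0$, $1$, $2$, each read only up to its first $\#$. It has three starting states, $0$, $1$, and $+$. From state $i\in\{0,1\}$, it accepts if and only if track $0$ begins with the record $(1,i)$. From state $+$, it checks that all three tracks begin with records and that the record on track $0$ is the sum of the other two. It then estimates the three errors. It accepts if they are all at most $1$ in absolute value, and rejects if one of them exceeds $3$ in absolute value. After accepting, it stays where it is.

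By \eqref{eq:lambda}, $\lambda_0=C(a_0+a_1\alpha)/(D(n+\alpha))$ for integers $a_0$, $a_1$ of absolute value at most $n$. Hence the machine can be given $O(\log n)$ states and running time polynomial in $\log n$ and the lengths of the records. These bounds do not depend on $c$ as long as $C\leq n$.

A letter specifies an \emph{index} in $\Z_C$, two bits called \emph{left} and \emph{bottom}, a \emph{type} in $\{0,1,+\}$, a \emph{role} in $\{0,1,2\}$, and the content of a tape cell, possibly including the head and its state. The alphabet is small. An \emph{origin} is a point that is both left and bottom. An origin is \emph{inner} if its type is $+$, and is a \emph{leaf} otherwise. The charged points are the leaves of type $1$. The generators are $\beta$, $h$, $u$, $f_1$, $f_2$, and the rules express the following conditions at a point $y$.
\begin{enumerate}[label=(R\arabic*)]
\item The index of $\beta y$ is that of $y$ plus one. If $y$ has index $0$, then it is a leaf.
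\item We have $huy=uhy$. The points $y$ and $hy$ have the same bottom bit, and $y$ and $uy$ have the same left bit.
\item If $y$ is bottom, then its work symbol is blank, and it carries the head if and only if it is an origin, in which case the state is its type. If $uy$ is not bottom, then its content results from those of $h^{-1}y$, $y$, $hy$ by one step of the machine. Here each left point $z$ is separated from $h^{-1}z$ by a border, across which cells are ignored and the head may not move. If $uy$ is bottom, then $y$ does not carry a head in a non-accepting state.
\item The point $y$ is an origin if and only if its role is nonzero. For $i=1,2$, it is an inner origin if and only if $f_iy$ has role $i$.
\item For $i=1,2$, if $y$ is bottom and its symbol on track $i$ is not blank, then this symbol equals that of $f_iy$ on track $0$, and $f_ihy=hf_iy$ unless the symbol is $\#$.
\end{enumerate}

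(a) Call $y$ \emph{faulty} if a rule is violated at $y$, $hy$, or $uy$. The \emph{row} of an origin $x$ consists of $x,hx,h^2x,\dots$, stopping just before the next origin. The \emph{column} of a bottom point $y$ consists of $y,uy,u^2y,\dots$, stopping just before the next bottom point. A row with no faulty points consists of bottom points. Call an origin \emph{good} if neither its row nor the columns of the points in that row contain a faulty point. Distinct rows are disjoint, and so are distinct columns. Therefore at most $6\viol$ origins are not good.

Let $x$ be good. By (R2), the columns over its row have equal height and form a rectangular grid, with borders exactly at its two sides. By (R3), this grid displays an accepting computation. So $x$ has a record on track $0$, whose error we denote by $e_0(x)$. If $x$ is inner, it also has records with errors $e_1(x)$ and $e_2(x)$, and $e_0(x)=e_1(x)+e_2(x)$. All these errors are at most $3$ in absolute value, and
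\begin{equation}\label{eq:telescope}
\sum_{x\text{ good leaf}}e_0(x)=\sum_{x\text{ good}}e_0(x)-\sum_{x\text{ good inner}}\bigl(e_1(x)+e_2(x)\bigr).
\end{equation}
If $x$ is a good inner origin and $f_ix$ is a good origin, then (R5) shows that the record of $x$ on track $i$ is the record of $f_ix$ on track $0$. Thus $e_i(x)$ cancels $e_0(f_ix)$. By (R4), a good origin $y$ has a unique role $i\in\{1,2\}$, and $f_i^{-1}y$ is an inner origin unless it is faulty. Likewise, if $x$ is a good inner origin, then $f_ix$ has role $i$ and is an origin unless it is faulty. So all but $O(\viol)$ terms on the right of \eqref{eq:telescope} cancel.

By (R1), each index class is at most $\viol$ larger than the class of index $0$. Hence there are at least $k/C-O(\viol)$ good leaves. For a good leaf, $e_0$ is its type minus $\lambda_0$, so \eqref{eq:telescope} gives $\ch\geq\lambda k-O(\viol)$. Moreover, $\viol\geq1$. Indeed, otherwise origins exist and are all good, and an origin $y$ with the largest $\nu$ on track $0$ equals $f_ix$ for an inner origin $x$ with a larger $\nu$. This proves (a).

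(b) Let $N:=\lceil k/C\rceil$. Bisect the integer interval $(0,N]$ repeatedly, as evenly as possible, to obtain a binary tree with $N$ leaves. Give the node $(a,a']$ the record $(a'-a,\lfloor\lambda_0a'\rfloor-\lfloor\lambda_0a\rfloor)$. These records are additive and have errors less than $1$ in absolute value. Write the accepting computation of each node on its own square torus, with $h$ and $u$ as the two shifts.

At most $2N/2^i$ nodes have length in $[2^i,2^{i+1})$, and each of them needs $(i+\log n)^{O(1)}$ points. The total is $N(\log n)^{O(1)}$, which is at most $k$ for a suitable $c$. Let the remaining points be blank, neither left nor bottom, and fixed by $h$ and $u$. Give the origins of first and second children roles $1$ and $2$, and give all other points role $0$. Let $f_i$ send the cells holding a record on track $i$ to the cells holding the same record in the $i$th child, and extend it to a permutation. Finally, order $X$ cyclically with the leaves in positions $0,C,2C,\dots$, let $\beta$ be the successor map, and let the index be the position modulo $C$. The only possible violations are at the root and at the last position, and $\ch=\lfloor\lambda_0N\rfloor\leq\lambda k+1$.
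\end{proof}

\subsection{Weighted lifts}

Next we remove the labels and replace the rules by a maximization problem.

A \emph{pattern} is a graph $\Gamma$ in which every vertex $z$ has an integer \emph{cost} $c(z)\geq0$, and every edge $e$ has an orientation and a word $w_e$ in some generators. Each edge is either \emph{repulsive} or \emph{attractive}, and attractive edges have positive integer \emph{weights}. The \emph{size} of $\Gamma$ is the number of its generators, vertices, and edges plus the sum of all costs, weights, and word lengths.

An assignment $\pi$ of permutations of $X=[k]$ to the generators defines the \emph{lift} of $\Gamma$. This is the graph on $V(\Gamma)\times X$ in which $(z,x)$ is joined to $(z',w_ex)$ whenever $e$ is directed from $z$ to $z'$. Costs, weights, and kinds of edges are inherited from $\Gamma$. A set $B$ of vertices of the lift is \emph{admissible} if it spans no repulsive edge. Its \emph{profit} is the total weight of the attractive edges it spans minus the total cost of its elements. We write $B_z$ for the part of $B$ over $z$.

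\begin{lemma}\label{lemma:pattern}
There are a pattern $\Gamma$ of small size and a small integer $\Lambda_1$ such that:
\begin{enumerate}[label=\normalfont(\alph*)]
\item for every $k$ and $\pi$, some admissible $B$ has $\pr(B)\geq\lambda k+1$ and $|B|\leq\Lambda_1(\lambda k+2)$;
\item for all large $k$, there is $\pi$ such that every admissible $B$ with $|B_z|\leq2k/n$ for all $z$ has $\pr(B)\leq\lambda k+\Lambda_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a graph $\Gamma_0$ with $6$ vertices and $13$ edges, oriented arbitrarily. Every proper subset of its vertices, of size $t$ say, spans at most $2t$ edges. We need a standard property of random lifts.

\begin{claim}
For every $N$, one can assign permutations of $[N]$ to the edges of $\Gamma_0$ so that, in the lift, every set of $t\leq N/5000$ vertices spans at most $2t$ edges.
\end{claim}

Indeed, choose the permutations uniformly and independently. At most $5t$ edges have their tail in a given $t$-set. So the probability that some $t$-set spans at least $2t$ edges is at most
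\[
\binom{6N}{t}\binom{5t}{2t}\Bigl(\frac{t}{N-2t}\Bigr)^{2t}\leq\Bigl(\frac{768\,e\,t}{N}\Bigr)^t\leq0.42^t,
\]
and $\sum_{t\geq1}0.42^t<1$. This proves the claim.

The pattern $\Gamma$ is a disjoint union of components of two kinds.

A \emph{fixed-point component} of weight $\omega$ is a copy of $\Gamma_0$ in which all edges are attractive of weight $\omega$ and all vertices have cost $2\omega$. A point fixed by all $13$ of its words gives a copy of $\Gamma_0$ in the lift. We call this copy a \emph{unit}; its profit is $\omega$.

A \emph{clause component} of weight $\omega$ for words $v_1,\dots,v_r$ has a center of cost $(2r-1)\omega$ and $r$ pairs of vertices of cost $0$. The center is joined to the other $2r$ vertices by attractive edges of weight $\omega$ with the empty word. The $i$th pair is joined by a repulsive edge with the word $v_i$. Let $Y$ be the set of points moved by all of $v_1,\dots,v_r$. The elements of an admissible set with second coordinate $x$ contribute at most $\omega$ to the profit, and at most $0$ unless $x\in Y$. Conversely, by greedy selection, $Y$ has a subset $Y'$ of size at least $|Y|/(2r+1)$ that is disjoint from each $v_iY'$. Taking all $2r+1$ vertices over each $x\in Y'$ gives $|Y'|$ \emph{units} of profit $\omega$ whose union is admissible.

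Take the problem from Lemma~\ref{lemma:local} and identify its alphabet with $\Z_A$. Introduce new generators $\tau_e$ and $\tau_{i,a,e}$ for $e\in E(\Gamma_0)$, $i\in\{1,2\}$, and $a\in\Z_A$. Add $13$ rules saying that each $\tau_e$ fixes every charged point. Say that $x$ \emph{shows $a$ in slot $i$} if some $\tau_{i,a,e}$ moves $x$. A label will be the sum of the values in the two slots. For a large absolute constant $\omega$, let $\Gamma$ have the following components:
\begin{itemize}
\item[--] a fixed-point component of weight $1$ with the words $\tau_e$;
\item[--] for $i=1,2$, a fixed-point component of weight $\omega$ with the words $\prod_{a}\tau_{i,a,e}$;
\item[--] for each rule $(w_1,\dots,w_r;\mathcal F;w)$, each choice of $a_{l,i}\in\Z_A$ with $(a_{l,1}+a_{l,2})_{l\leq r}\in\mathcal F$, and each choice of $e_{l,i}\in E(\Gamma_0)$, a clause component of weight $\omega$ for the $2r$ words $w_l^{-1}\tau_{i,a_{l,i},e_{l,i}}w_l$, together with $w$ if it is present.
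\end{itemize}
The size of $\Gamma$ is $A^{O(1)}$, which is small.

(a) Given $\pi$, choose for each point a value that it shows in each slot, using $0$ if it shows none. Label the point by the sum of the two values. Let $M$ count the common fixed points of the $\tau_e$, let $U$ count the pairs $(x,i)$ such that $x$ shows nothing in slot $i$, and let $V$ be the sum of $|Y|$ over all clause components. If a rule is violated at $x$, then either some $w_lx$ shows nothing in some slot, or $x\in Y$ for one of the clause components of that rule. Every charged point is counted by $M$ or violates a new rule. So Lemma~\ref{lemma:local}(a) gives
\[
\lambda k+1\leq M+O(U+V).
\]
We have $M$ units of profit $1$ and $U+\Omega(V)$ units of profit $\omega$, and their union is admissible. For large $\omega$, their total profit is at least $\lambda k+1$. At most $\lambda k+2$ of them suffice to reach this profit, and each has $O(1)$ elements.

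(b) Start with the structure from Lemma~\ref{lemma:local}(b). Write the label of $x$ as $a_1(x)+a_2(x)$, letting $a_1$ run cyclically through $\Z_A$ within each label class. For large $k$, each set $X_{i,a}:=\{x:a_i(x)=a\}$ has at least $k/(2A)$ points. Let the permutations $\tau_{i,a,e}$ act on $X_{i,a}$ as in the claim and fix all other points. Let the $\tau_e$ act as in the claim on the uncharged points, of which there are at least $k/2$, and fix the charged ones.

The set $B$ has at most $12k/n\leq k/(10^4A)$ elements over each fixed-point component. By the claim, the two such components of weight $\omega$ contribute at most $0$ to the profit, and the one of weight $1$ contributes at most $\ch\leq\lambda k+1$. A point $x$ can show only $a_i(x)$ in slot $i$. Hence, for a clause component, every point of $Y$ violates the corresponding rule, and the contribution is at most $\omega\Lambda$. The number of clause components is small, so (b) follows.
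\end{proof}

\subsection{Blocks and savings}

Fix a $k$-fold cover of a graph $Z$. A \emph{frame} for $T\subseteq V(Z)$ is a map $\varphi\colon\bigcup_{z\in T}L(z)\to[k]$ that is bijective on each list. The \emph{savings} of a set $S$ of colors on $T$ are
\[
\sav(T):=|S(T)|-|\varphi(S(T))|.
\]
Adding colors to $S$ never decreases the savings, and removing one color decreases them by at most $1$. Adding two new colors with the same frame value increases them by at least $1$.

Suppose we are given a family of subsets of $V(Z)$, called \emph{blocks}, each of size at most $n$. Form a graph $G(Z)$ by adding, for every block $T$, a clique $Q_T$ of $n+1-|T|$ new vertices completely joined to $T$.

\begin{lemma}\label{lemma:blocks}
Let $nb\leq k$. Then $G(Z)$ is $(k,b)$-DP-colorable if and only if, for every $k$-fold cover of $Z$ and every choice of frames for the blocks, some quasi-independent set has $b$ colors in each list and savings at least $R$ on each block.
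\end{lemma}

\begin{proof}
Given a cover of $G(Z)$, pick $v\in Q_T$ for each block $T$, and use the matchings to $L(v)$ as the frame for $T$. Color $Z$ as in the statement, and then color $Q_T$ greedily with $v$ last. Each vertex of $Q_T$ other than $v$ has at most $(n-1)b\leq k-b$ blocked colors, and $v$ has at most $nb-R=k-b$.

Conversely, given a cover of $Z$ and frames, identify the lists on $Q_T$ with $[k]$. Match them to each other by the identity and to the lists on $T$ by the frame $\varphi$. If $S$ is quasi-independent with $b$ colors in each list, then $|\varphi(S(T))|+(n+1-|T|)b\leq k$, that is, $\sav(T)\geq R$.
\end{proof}

We have two ways of producing savings. The first works for nonadjacent vertices.

\begin{lemma}\label{lemma:fresh}
Suppose that $|V(Z)|^2<n$ and $nb\leq k$, and let $S$ be quasi-independent with at most $b$ colors in each list. Let $U$ be an independent set in $Z$, with bijections $\psi_z\colon[k]\to L(z)$ for $z\in U$. Then there is $x\in[k]$ such that the colors $\psi_z(x)$, $z\in U$, are not in $S$ and can all be added to $S$ without conflict.
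\end{lemma}

\begin{proof}
Each color in $S$ rules out at most $|U|$ values of $x$, and $|U||S|\leq|V(Z)|^2b<k$.
\end{proof}

The second transfers savings from a common neighbor to an arbitrary frame.

\begin{lemma}\label{lemma:helper}
Let $S$ be quasi-independent, let $t\in V(Z)$, and let $T$ be a set of neighbors of $t$ that includes every neighbor $z$ with $S(z)\neq\varnothing$. Suppose that $S(T)$ contains $g$ disjoint pairs of colors, each pair conflicting with a common color of $L(t)$. Then, for any frame on $T\cup\{t\}$, we can add at most $g$ colors of $L(t)$ to $S$, without conflict, so that $\sav(T\cup\{t\})\geq g$.
\end{lemma}

\begin{proof}
Let $g':=\sav(T)$ in the given frame $\varphi$, and assume that $g'<g$. Exactly $|S(T)|-g'$ colors of $L(t)$ have their value in $\varphi(S(T))$, while at most $|S(T)|-g$ colors of $L(t)$ conflict with $S$. So some $g-g'$ colors of the first kind have no conflict. Once they are all in $S$, the savings are at least $g$.
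\end{proof}

\subsection{Three gadgets}\label{subsec:gadgets}

From now on $k$ is large and $b=\eta k+O(1)$, where the constant may depend on $n$. Then $nb\leq k$, $0<R\leq b$, and $1\leq s\leq b\leq2k/n$. In this subsection $s'$ is any integer with $\sigma\eta k/2\leq s'\leq s$.

A \emph{gadget} is a graph with two families of vertex sets, called \emph{probes} and \emph{drain blocks}. A set may be repeated, and then each copy gets its own frame. Given a $k$-fold cover and frames, a quasi-independent set is \emph{valid} if it has at most $b$ colors in each list and savings at least $R$ on each drain block. We say that the gadget
\begin{itemize}
\item[--] \emph{guarantees $g$} if, for every cover and all frames, some valid set has $\sum_T\min\{\sav(T),s'\}\geq g$;
\item[--] \emph{allows at most $g$} if, for some cover and some frames, every valid set has $\sum_T\sav(T)\leq g$.
\end{itemize}
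Both sums run over the probes.

Each of our gadgets is built from a pattern and starts as follows. Take the vertices of the pattern and its repulsive edges. For every vertex $z$, add $c(z)$ \emph{shadows} and $m$ \emph{drains}. Join the drains of $z$ to each other and to the shadows of $z$. Join all shadows and drains of $z$ to every attractive neighbor of $z$, but not to $z$ itself. Make $\{z,y\}$ a probe for each shadow $y$ of $z$, and make $\{z,f\}$ a drain block for each drain $f$ of $z$.

The \emph{idle gadget} is the result for the pattern with a single vertex, of cost $1$.

The \emph{brake} is the result for a cyclically oriented triangle with zero costs and attractive edges of weight $1$. One edge carries a generator and the other two carry the empty word. We add the three pairs of vertices of the triangle as probes.

The \emph{main gadget} is built from the pattern $\Gamma$ of Lemma~\ref{lemma:pattern}, with three additions.
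\begin{enumerate}[label=(G\arabic*)]
\item For each attractive edge $e=zz'$, add a vertex $t_e$ adjacent to $z$ and $z'$. Make $\{z,z',t_e\}$ a probe, with multiplicity equal to the weight of $e$.
\item Add a vertex $o$ adjacent to all of $V(\Gamma)$. For each generator, add an oriented triangle consisting of $o$ and two new vertices. For an edge $e$ of $\Gamma$ directed from $z$ to $z'$, let $\Omega_e$ be the closed walk that goes from $o$ to $z$, then to $z'$ (through $t_e$ if $e$ is attractive), then back to $o$, and finally around the triangles that spell $w_e^{-1}$.
\item For each such walk $\Omega_e=(z_i)_{i\in\Z_\ell}$, add new vertices $y_i$ $(i\in\Z_\ell)$ and $y_\ast$, and the edges of the triangles
\[
\{z_i,z_{i+1},y_i\},\qquad\{z_{i+1},y_i,y_{i+1}\},\qquad\{y_i,y_{i+1},y_\ast\}\qquad(i\in\Z_\ell).
\]
These $3\ell$ triangles form a disc with boundary $\Omega_e$. For each of them, say $\Delta$, add a vertex $t_\Delta$ adjacent to its three vertices, and make $\Delta\cup\{t_\Delta\}$ a probe of multiplicity $W$.
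\end{enumerate}
The small integer $W$ is chosen in the proof below. Let $F_0:=\sum_{z\in V(\Gamma)}c(z)$. Note that $F_0$ and the numbers of vertices and probes of the main gadget are small.

\begin{lemma}\label{lemma:gadgets}
\leavevmode
\begin{enumerate}[label=\normalfont(\alph*)]
\item The idle gadget guarantees $s'$ and allows at most $s$.
\item The brake guarantees $3s'-1$ and allows at most $3s-1$.
\item The main gadget guarantees $F_0s'+\lambda k+1$ and allows at most $F_0s+\lambda k+\Lambda_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Upper bounds.} Let $\pi$ be an assignment of permutations for the underlying pattern. Identify the lists of pattern vertices, shadows, and drains with $X=[k]$. On repulsive edges, use the matchings of the lift. Among the shadows and drains of $z$, use the identity. Match each of them to an attractive neighbor $z'$ of $z$ as the lift matches $z$ to $z'$. Use identity frames on shadow probes and drain blocks. In the brake, let the frame on each pair identify the ends of the lifted edges.

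In the main gadget, match $L(o)$ to each $L(z)$ by the identity. Let the matchings around the triangle of each generator compose to its permutation, and let the two matchings through $t_e$ compose to $w_e$. The frames on $\{z,z',t_e\}$ are given by the matchings to $L(t_e)$. Following the matchings along $\Omega_e$ now induces the identity on $X$, so it consistently identifies the list at each position of the walk with $X$. Identify the lists of the new vertices in (G3) with $X$ too, and use these identifications both as matchings and as frames. On a probe $\Delta\cup\{t_\Delta\}$, distinct colors with equal frame values then conflict, so there are no savings.

Let $S$ be valid. Let $B$ consist of the colors of $S$ at pattern vertices that are joined to another such color of $S$ by an attractive edge of the lift. Then $B$ is admissible, and the probes of the attractive edges have total savings equal to the weight spanned by $B$. The drains of $z$ have pairwise disjoint color sets, each meeting $S(z)$ in at least $R$ points. So at most $b-mR=s$ points of $S(z)$ are used by no drain of $z$. These include $B_z$, because the drains are adjacent to the attractive neighbors of $z$. A shadow of $z$ uses no point of $B_z$ and no point used by a drain of $z$, so its probe has savings at most $s-|B_z|$. Therefore
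\[
|B_z|\leq s\quad\text{for all }z,\qquad\text{and}\qquad\sum_T\sav(T)\leq s\sum_zc(z)+\pr(B).
\]
For the idle gadget, $B$ is empty. For the brake, let the generator act as a $k$-cycle. The lift is then a single cycle of length $3k>3s$, so $\pr(B)\leq3s-1$. For the main gadget, take $\pi$ from Lemma~\ref{lemma:pattern}(b).

\emph{Lower bounds.} Fix any cover and frames. Suppose that we have a quasi-independent set $S$ with at most $s'$ colors in each list and none at shadows or drains. We \emph{complete} it using Lemma~\ref{lemma:fresh}. A pattern vertex $z$ and its shadows form an independent set. So we can add, $s'-|S(z)|$ times, a new color at $z$ together with the color of the same frame value at each of its shadows. Then, for each drain block, we add $R$ pairs of colors with equal frame values. The result is valid since $s'+mR\leq b$, and each shadow probe at $z$ has savings at least $s'-|S(z)|$.

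Completing the empty set proves (a). For (b), join the colors that have equal values in one of the three frames. This gives a union of cycles passing through the three lists in turn. Take some whole cycles and at most one path, with $s'$ colors in each list altogether. They span at least $3s'-1$ edges, and completing this set proves (b).

It remains to treat the main gadget. Put $X:=L(o)$, and identify each $L(z)$, $z\in V(\Gamma)$, with $X$ through the edge $oz$. The triangles in (G2) define an assignment $\pi$. The permutation induced by $\Omega_e$ fixes $x$ exactly when following the matchings along $e$ (through $t_e$ if $e$ is attractive) takes $(z,x)$ to $(z',w_ex)$.

For a triangle $\Delta$ in (G3) and distinct $a,a'\in\Delta$, count the colors of $L(t_\Delta)$ whose partners in $L(a)$ and $L(a')$ do not conflict with each other. Let $\delta$ be the largest such count, and fix $\Delta$, $a$, $a'$ attaining it. The vertices $t_{\Delta'}$ subdivide the disc of a walk $\Omega_e$ of length $\ell$ into $9\ell$ triangles, each inducing a permutation that moves at most $\delta$ points. The permutation induced by $\Omega_e$ is a product of conjugates of these, so it moves at most $9\ell\delta$ points.

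The $\delta$ colors give $\delta$ disjoint pairs of partners, and each pair conflicts with at most two others. So we can select
\[
d:=\min\{\lceil\delta/3\rceil,\lceil\lambda k+1\rceil\}
\]
of them, the \emph{test pairs}, whose union is quasi-independent. If $d=\lceil\lambda k+1\rceil$, let $B:=\varnothing$. Otherwise $\delta\leq3d$, and we take $B$ from Lemma~\ref{lemma:pattern}(a). In both cases,
\begin{equation}\label{eq:either}
\pr(B)+d\geq\lambda k+1.
\end{equation}
We build $S$ in four steps.
\begin{enumerate}[label=\arabic*.]
\item Start with $B$, and remove every $(z,x)$ for which $x$ is moved by some $\Omega_e$. What remains is quasi-independent. The ends of each attractive edge of the lift that it spans conflict with a common color at the corresponding $t_e$.
\item Apply Lemma~\ref{lemma:helper} with $t=t_e$ to each probe from (G1). Its savings become at least the number of lifts of $e$ that survived Step~1.
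\item Add the test pairs and remove all colors that conflict with them. This removes at most $2d(|V(\Gamma)|+|E(\Gamma)|)$ colors.
\item Apply Lemma~\ref{lemma:helper} with $t=t_\Delta$ and $g=d$ to each of the $W$ probes $\Delta\cup\{t_\Delta\}$.
\end{enumerate}
Each list now contains at most a small multiple of $\lambda k+2$ colors. By \eqref{eq:lambda}, this is less than $s'$, so we can complete $S$. Before the completion, $|S(z)|\leq|B_z|+d$ for $z\in V(\Gamma)$. The number of colors removed in Steps~1 and~3 is at most $d$ times a small number that does not depend on $W$. Hence there is a small integer $\Lambda_2$, independent of $W$, such that
\[
\sum_T\min\{\sav(T),s'\}\geq F_0s'+\pr(B)-\Lambda_2d+Wd.
\]
Set $W:=\Lambda_2+1$ and apply \eqref{eq:either}.
\end{proof}

\subsection{Adding up the savings}\label{subsec:sum}

Take a disjoint union of gadgets with at most $P$ probes and $O(P)$ vertices in total. Add empty probes so that there are exactly $P$, say $T_1,\dots,T_P$.

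A \emph{junction} is a disjoint union of two cliques, whose vertices are called \emph{centers} and \emph{tips}. The \emph{arm} of a tip consists of that tip and all the centers. For each $p\in[P]$, add a junction with $j$ centers and $\mu+1$ tips, with arms $E_{p,0},\dots,E_{p,\mu}$. Add one more junction with $J$ centers and $P$ tips, with arms $E_1,\dots,E_P$. Completely join $T_p$ to $E_{p,0}$, and $E_{p,\mu}$ to $E_p$. Call the resulting graph $Z$. Its blocks are the drain blocks and the sets
\begin{equation}\label{eq:blocks}
T_p\cup E_{p,0},\qquad E_{p,1},\ \dots,\ E_{p,\mu-1},\qquad E_{p,\mu}\cup E_p\qquad(p\in[P]).
\end{equation}
We have $|V(Z)|=O(n^{3/10})$, so Lemmas~\ref{lemma:blocks} and~\ref{lemma:fresh} apply.

\begin{lemma}\label{lemma:sum}
\leavevmode
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $q\leq R$ and, with $s':=\min\{s,q\}$, the amounts guaranteed by the gadgets sum to at least $Pq-Jb$, then $G(Z)$ is $(k,b)$-DP-colorable.
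\item If the amounts allowed by the gadgets sum to less than $Pq-Jb$, then $G(Z)$ is not $(k,b)$-DP-colorable.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lemma:blocks} in both parts.

(a) Fix a cover and frames, and give each probe the frame of its block. Choose valid sets in the gadgets that achieve the guarantees, and put $g_p:=\min\{\sav(T_p),s'\}\leq q$. Assign the following demands to the arms:
\[
E_{p,0}\colon\ R-g_p,\qquad E_{p,l}\colon\ R\quad(0<l<\mu),\qquad E_{p,\mu}\colon\ R-q+g_p,\qquad E_p\colon\ q-g_p.
\]
All demands lie between $0$ and $R\leq b$. In the junction of $p$ they sum to $(\mu+1)R-q=jb$, and in the last junction they sum to $Pq-\sum_pg_p\leq Jb$. For each unit of demand, use Lemma~\ref{lemma:fresh} to add two colors with equal frame values, one at the tip and one at a center that still has fewer than $b$ colors. Every block now has savings at least $R$. Finally, use Lemma~\ref{lemma:fresh} to bring each list up to exactly $b$ colors.

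(b) On the gadgets, use the covers and frames that witness the amounts allowed. Identify all lists in the junctions with $[k]$, and use identity matchings and frames there. Between $T_p$ and $E_{p,0}$, match the colors with equal frame values. Suppose that a quasi-independent set has $b$ colors in each list and savings at least $R$ on each block. It is then valid on every gadget.

The two parts of a block $T_p\cup E_{p,0}$ or $E_{p,\mu}\cup E_p$ use disjoint sets of frame values, so their savings add. The savings on an arm count the values shared by its tip and the centers. Since the tips of a junction use disjoint sets, the total savings on its arms are at most $b$ times the number of centers. Summing over the $P(\mu+1)$ blocks in \eqref{eq:blocks}, we get
\[
P(\mu+1)R\leq\sum_p\sav(T_p)+Pjb+Jb.
\]
Thus $\sum_p\sav(T_p)\geq Pq-Jb$, a contradiction.
\end{proof}

\subsection{Completing the proof}\label{subsec:end}

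Apply the construction of \S\ref{subsec:sum} to $D$ main gadgets and $(F-DF_0)/3$ brakes, and let $G:=G(Z)$. For fixed $k$, consider the affine functions
\[
\Phi(b):=Pq-Jb-Fs\qquad\text{and}\qquad\Psi(b):=Pq-Jb-Fq.
\]
By \eqref{eq:Rsq}, their slopes do not depend on $k$ and are at least $1$. By \eqref{eq:kappa} and \eqref{eq:lambda},
\begin{equation}\label{eq:Phi}
\Psi(\eta k)\leq\Phi(\eta k)=D\lambda k.
\end{equation}

First let $b=\lfloor\eta k\rfloor-F$. Then $R\leq\rho b$, so $\mu R\leq jb$ by \eqref{eq:kappa}, that is, $q\leq R$. With $s'=\min\{s,q\}$, Lemma~\ref{lemma:gadgets} shows that the gadgets guarantee a total of at least $Fs'+D\lambda k-F$. By \eqref{eq:Phi},
\[
Pq-Jb-Fs'=\max\{\Phi(b),\Psi(b)\}\leq D\lambda k-F.
\]
So $G$ is $(k,b)$-DP-colorable by Lemma~\ref{lemma:sum}(a).

Now let $b=\lfloor\eta k\rfloor+1$. Since $F=D^2$, while $F_0$ and $\Lambda_1$ are small, the gadgets allow a total of at most
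\[
Fs+D\lambda k+D\Lambda_1-\frac{F-DF_0}{3}<Fs+D\lambda k<Fs+\Phi(b)=Pq-Jb.
\]
So $G$ is not $(k,b)$-DP-colorable by Lemma~\ref{lemma:sum}(b). We conclude that, for some $k_0$,
\[
\eta-\frac{F+1}{k}\leq\tDP(G,k)\leq\eta\qquad\text{for all }k>k_0.
\]

It remains to deal with $k\leq k_0$. Let $G'$ be the complete bipartite graph with $n$ vertices on the left and $(k_0!)^n$ on the right. For $k\leq k_0$, take a cover in which every $n$-tuple of perfect matchings occurs at some right vertex. However we choose $b$ colors at each left vertex, some right vertex has $\min\{nb,k\}$ blocked colors. Hence $\tDP(G',k)\leq1/(n+1)<\eta$.

For large $k$ and any cover of $G'$, select each color on the left independently with probability $2/n$. At each right vertex, the number of unblocked colors is binomial with parameters $k$ and $(1-2/n)^n>1/n$. By the law of large numbers, with positive probability every left vertex has at least $k/n$ selected colors and every right vertex has at least $k/n$ unblocked ones. So $\tDP(G',k)\geq1/n>\eta$.

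For the disjoint union of $G$ and $G'$, the function $\tDP$ is therefore at most $\eta$ for every $k$ and tends to $\eta$. Its fractional DP-chromatic number is $\eta^{-1}=n+\alpha$, as desired. \qed

\section{Proof of Theorem~\ref{theo:undec}}\label{sec:undec}

For $\alpha\in[1/6,1/4]$, we may take $m=j=\mu=1$ in Section~\ref{sec:main}, since then $\sigma=\alpha\leq\kappa=1-2\alpha\leq\rho$. In this range the construction is effective, given an algorithm for $\alpha$ and a polynomial bound on its running time. Indeed, the requirements on $n$ are finitely many inequalities between powers of $\log n$ and powers of $n$, with constants computable from these data. An approximation to $\alpha$ suffices to choose $J$, and the local problem, the pattern, and $G(Z)$ are then explicit. The threshold $k_0$ comes from finitely many linear inequalities in $k$, which can be satisfied uniformly for $\alpha$ in this range. So we can compute $n$ and a graph with fractional DP-chromatic number $n+\alpha$.

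Given a Turing machine $M$, let $x_M:=2^{-t}/100$ if $M$ halts on the empty input after exactly $t$ steps, and let $x_M:=0$ if it never halts. Simulating $M$ for $\ell$ steps determines $x_M$ to within $2^{-\ell}$. Thus, for each of
\[
\alpha=\tfrac15+x_M,\qquad\alpha=\tfrac15-x_M,\qquad\alpha=\tfrac15+\sqrt2\,x_M,
\]
an algorithm for $\alpha$ and a polynomial time bound can be computed from $M$. Construct $n$ and $G$ with $\cDP(G)=n+\alpha$, and put $r:=n+1/5$. In the first case, each of $\cDP(G)=r$ and $\cDP(G)\leq r$ holds exactly when $M$ does not halt. In the second case the same is true of $\cDP(G)\geq r$, and in the third case it is true of the rationality of $\cDP(G)$. The theorem follows from the undecidability of the halting problem. \qed

\section{Proof of Theorem~\ref{theo:mult}}\label{sec:mult}

Take $\alpha:=\sqrt2-1$, so that $\eta$ is irrational and $\sigma<\kappa<\rho$. This time apply \S\ref{subsec:sum} to $D$ main gadgets and $F-DF_0$ idle gadgets, and let $G:=G(Z)$. For large $k$ and $b=\eta k+O(1)$, we have $s<q<R$. By Lemma~\ref{lemma:gadgets}, the gadgets guarantee a total of $Fs+D\lambda k+D$ and allow a total of at most $Fs+D\lambda k+D\Lambda_1$. Lemma~\ref{lemma:sum} now shows that $G$ is $(k,b)$-DP-colorable if $\Phi(b)\leq D\lambda k+D$, and is not if $\Phi(b)>D\lambda k+D\Lambda_1$.

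By \eqref{eq:Phi}, the second inequality holds for $b=\lfloor\eta k\rfloor+D\Lambda_1+1$. Hence
\[
\limsup_{k\to\infty}\tDP(G,k)\leq\eta.
\]
On the other hand, since $\eta$ is irrational, there are arbitrarily large $k$ for which $\lceil\eta k\rceil-\eta k$ is positive and as close to $0$ as we wish. The slope of $\Phi$ does not depend on $k$, so the first inequality holds for some such $k$ with $b=\lceil\eta k\rceil$. For this pair, $G$ is $(k,b)$-DP-colorable and $b/k>\eta$. Thus
\[
\cDP(G)\leq k/b<\eta^{-1}\leq\liminf_{k'\to\infty}\tDP(G,k')^{-1},
\]
and $\tDP(G,tk)<b/k$ for all sufficiently large $t$. \qed

\end{document}
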